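# The Minkowski problem for convex sets in a cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C\subset\mathbb R^n$ be a pointed convex cone. We give necessary and sufficient conditions for a possibly infinite measure to be the surface area measure of a $C$-close set, of a $C$-asymptotic set, or of an arbitrary $C$-pseudo-cone. This answers questions of Aleksandrov and Schneider for every cone and every dimension. The results hold for the $L_p$ Minkowski problem for all $p<n$, and in that range $C$-asymptotic solutions are unique. For $C$-close sets the condition is the convergence of one explicit integral. For the other two classes it comes from a two-sided pointwise estimate for the real Monge–Ampère equation with an arbitrary measure on an arbitrary bounded convex domain.

## 1. Introduction

Let $C\subset\mathbb R^n$, $n\ge2$, be a pointed closed convex cone with nonempty interior. A *$C$-pseudo-cone* is a nonempty closed convex set $K\subset C$ with $0\notin K$ and $K+C=K$. It is

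- *$C$-asymptotic* if $\operatorname{dist}(x,\partial C)\to0$ as $|x|\to\infty$, $x\in\partial K$;
- *$C$-close* if the coconvex set $C\setminus K$ has finite volume;
- *$C$-full* if $C\setminus K$ is bounded.

Each class contains the next. We use inner normals. Put
$$C^*=\{y:x\cdot y\ge0\ \text{for all }x\in C\},\qquad D=\operatorname{int}C^*,\qquad \Omega=D\cap S^{n-1},$$
and $h_K(y)=\min_{x\in K}x\cdot y>0$ for $y\in D$. For $\omega\subset\Omega$, let $\tau_K(\omega)$ be the set of $x\in K$ with $x\cdot u=h_K(u)$ for some $u\in\omega$. The surface area measure and the $L_p$ surface area measure of $K$ are
$$S(K)(\omega)=\mathcal H^{n-1}(\tau_K(\omega)),\qquad S_p(K)=h_K^{1-p}S(K).$$
They are finite on compact subsets of $\Omega$, but may be infinite. Throughout, $\mu$ is a nonzero Borel measure on $\Omega$ that is finite on compact sets.

**Problem.** Which $\mu$ are of the form $S_p(K)$ with $K$ a $C$-close set, a $C$-asymptotic set, or a $C$-pseudo-cone?

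### 1.1. Previous results

For $p=1$ the problem goes back to Aleksandrov [Al, pp. 344–345]; see [SZ] for its history. Schneider took it up in [S1–S4], and Yang, Ye and Zhu [YYZ] introduced the $L_p$ version.

*Finite measures.* Schneider showed that every finite measure has a $C$-close solution for $p=0$ [S1] and $p=1$ [S2]. For $p=0$ finiteness is also necessary. Compactly supported measures were treated for all $p\ne0,n$ in [YYZ]. Ai, Ye and Zhu [AYZ] recently treated finite measures for $0<p<1$.

*Infinite measures.* For $p=1$, Schneider found a necessary growth condition [S2] and a different sufficient condition [S3]. Chou and Wang [CW] had given sufficient conditions for smooth densities. Semenov and Zhao [SZ] solved the $C$-asymptotic problem for $n=2$, $p=1$, where the condition is $\int\operatorname{dist}(u,\partial\Omega)\,d\mu<\infty$. They also showed that natural analogues of this criterion fail in higher dimensions. Le [Le] proved that the same distance condition is sufficient for $1\le p<n$ in all dimensions. To my knowledge, for $p=1$ and $n\ge3$ the problem has remained open in all three classes.

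*Uniqueness.* It is known for $C$-close sets when $0\le p\le1$ [S1, YYZ], and for $C$-asymptotic sets when $p=1$ [SZ]. For $1<p<n$, Gu [Gu] proved uniqueness of finite-energy (that is, $C$-close) solutions under the distance condition. He asked whether finite energy is needed, and showed that uniqueness can fail for $p>n$.

### 1.2. Results

We write $|\cdot|$ for volume, and $y\preceq z$ if $z-y\in C^*$. The characteristic function of the cone and Hilbert's projective metric are
$$\phi(y)=|\{x\in C:x\cdot y\le1\}|,\qquad \delta(u,v)=\log\min\{R:\ u\preceq sv\preceq Ru\text{ for some }s>0\}.$$
Let $B_r(u)=\{v\in\Omega:\delta(u,v)\le r\}$ and $B(u)=B_1(u)$. Spherical Lebesgue measure is denoted by $du$.

**Theorem A ($C$-close sets).** *Let $p<n$. There is a $C$-close set $K$ with $S_p(K)=\mu$ if and only if*
$$\int_\Omega \mu(B(u))^{\frac n{n-p}}\ \phi(u)^{\frac{n-2p}{n-p}}\,du<\infty. \tag{1}$$
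*In that case $|C\setminus K|$ is comparable, with constants depending only on $n$ and $p$, to*
$$J_p(\mu)=\int_\Omega\Big(\int_{B(u)}\phi^{-p/n}\,d\mu\Big)^{\frac n{n-p}}\phi(u)\,du .$$

For the two larger classes the condition is of bounded-variation type. A *splitting* of $y\in D$ is a tuple $Y=(y_1,\dots,y_n)\in D^n$ with $y_1+\dots+y_n=y$. If $Y$ is a basis of $\mathbb R^n$, write $u=\sum t_i(u)y_i$ and define
$$\omega(Y)=\{u\in\Omega:\ 0<t_i(u)\le2t_j(u)\text{ for all }i,j\},$$
$$G(Y)=\Big(|\det Y|\int_{\omega(Y)}t_n(u)^p\,d\mu(u)\Big)^{\frac1{n-1}}.$$
Otherwise put $G(Y)=0$. A *splitting tree* of $y$ is a finite rooted tree labelled by vectors of $D$, with root $y$, in which the children of each non-leaf node form a splitting of that node. For $p=1$ set
$$W(y)=\sup\Big\{\sum_{Y\text{ a splitting in }\mathcal T}G(Y):\ \mathcal T\text{ a splitting tree of }y\Big\}.$$

For general $p<n$ put $q=\frac{p-1}{n-1}<1$, and assign values to the nodes of a tree as follows. Leaves have value $0$. Suppose a node is split by $Y$ and the values of its children sum to $s$. Its value is $s$ if $G(Y)=0$. Otherwise it is the unique $X>0$ with
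$$X=s+G(Y)X^{q}. \tag{2}$$
Let $W(y)$ be the supremum of the root values of all splitting trees of $y$. For $p=1$ this is the previous definition.

**Theorem B (pseudo-cones and $C$-asymptotic sets).** *Let $p<n$.*

1. *There is a $C$-pseudo-cone $K$ with $S_p(K)=\mu$ if and only if $W(y)<\infty$ for one, equivalently every, $y\in D$.*
2. *There is a $C$-asymptotic such $K$ if and only if $W(u)\to0$ as $u\to\partial\Omega$.*
3. *If solutions exist, there is a largest one $K_\mu$, and*
$$c^{-1}W\le h_{K_\mu}\le c\,W\quad\text{on }D,\qquad c=c(n,p).$$

**Theorem C (comparison and uniqueness).** *Let $p<n$. If $K$ is $C$-asymptotic, $L$ is a $C$-pseudo-cone, and $S_p(K)\le S_p(L)$, then $L\subset K$. In particular, a $C$-asymptotic set is determined by its $L_p$ surface area measure.*

For $p\le1$ this follows at once from the classical comparison principle. The case $1<p<n$ answers Gu's question.

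We next determine the critical growth of surface area measures in every cone. Let
$$\alpha(u)=\big(\mu(B(u))/\phi(u)\big)^{\frac1{n-1}},\qquad \alpha_k=\sup\{\alpha(u):u\in\Omega,\ 2^k\le\phi(u)\le2^{k+1}\},$$
where $\sup\emptyset=0$.

**Theorem D (critical growth, $p=1$).**

1. *If $\mu=S(K)$ for a $C$-pseudo-cone $K$, then $\alpha$ is bounded. If $K$ is $C$-asymptotic, then $\alpha\to0$ at $\partial\Omega$.*
2. *If $\sum_{k\in\mathbb Z}\alpha_k<\infty$, then $\mu=S(K)$ for a $C$-asymptotic set $K$.*
3. *Let $d\mu=\phi^2\,\psi(\phi)^{n-1}du$ with $\psi:(0,\infty)\to(0,\infty)$ nonincreasing. If $\int_1^\infty\psi(t)\,dt/t<\infty$, there is a $C$-asymptotic solution. Otherwise no $C$-pseudo-cone is a solution.*

The criterion in Theorem B is a supremum, and so is less direct than (1). The last theorem shows that a fine criterion is unavoidable: no condition that is insensitive to moving mass by a bounded Hilbert distance can characterize the two larger classes.

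**Theorem E.** *For a quadratic cone in $\mathbb R^3$ there are masses $m_k>0$ and points $u_k,u_k'\in\Omega$ with $\delta(u_k,u'_k)\to0$ such that the following holds. The measure with masses $m_k$ at $u_k$ is the surface area measure of a $C$-asymptotic set. The measure with masses $m_k$ at $u_k'$ is not the surface area measure of any $C$-pseudo-cone.*

By (P3) below, Theorems A–C are also statements about the Dirichlet problem $\det D^2v=|v|^{p-1}m$, $v|_{\partial\Sigma}=0$, on any bounded convex domain $\Sigma\subset\mathbb R^{n-1}$. In that language, Theorems A and B play the roles of Wolff's inequality [HW] and the Kilpeläinen–Malý estimate [KM] for the $p$-Laplacian. We do not treat $p\ge n$.

Several tools are borrowed. Section 4 uses Vinberg's duality map [V]. Section 5 uses Macbeath regions, as in [ELR, BL], and the logarithmic Laplace transform, as in [Kl]. Splitting trees are a discrete relative of Gaveau's control representation [Ga]. Using powers of a solution as barriers is familiar from sublinear equations [BK].

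## 2. Preliminaries

Put $d=n-1$. Constants implied by $\lesssim$ and $\asymp$ depend only on $n$ and $p$, unless stated otherwise. We use the following known facts.

**(P1)** The map $K\mapsto h_K$ is an inclusion-reversing bijection from the $C$-pseudo-cones onto the set $\mathscr H$ of positive, concave, $1$-homogeneous functions on $D$. These functions are superadditive, increasing for $\preceq$, and bounded on $\Omega$. We write $S(h)$ and $S_p(h)$ accordingly; then $S_p(th)=t^{n-p}S_p(h)$. The set $K$ is $C$-asymptotic if and only if $h_K(u)\to0$ as $u\to\partial\Omega$ [SZ, §2]. We denote this subclass by $\mathscr H_0$.

**(P2)** By the area formula,
$$\int_\omega h_K\,dS(K)=n\,\big|\{tx:0\le t\le1,\ x\in\tau_K(\omega)\}\big|.$$
For $C$-close $K$ and $\omega=\Omega$, this equals $n|C\setminus K|$ [S1, Lemma 1]. The cap $\{x\in C:x\cdot y<h_K(y)\}$ misses $K$, so $h_K^n\phi\le|C\setminus K|$.

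**(P3)** Choose orthonormal coordinates with $e_n\in\operatorname{int}C$, and put $\ell(y)=e_n\cdot y$. Then $\inf_\Omega\ell>0$, and $\Sigma=\{x\in\mathbb R^d:(x,1)\in D\}$ is a bounded convex domain. Identify $u\in\Omega$ with the point $x\in\Sigma$ for which $u=\ell(u)(x,1)$. Then $\ell\,S(h)$ is the Monge–Ampère measure $\mathrm{MA}(f)$ of the convex function $f=-h(\cdot,1)$ [SZ, §3].

Monge–Ampère measures converge vaguely under pointwise convergence of convex functions, and they increase when a convex function is added [F, Ch. 2]. The classical comparison principle [F, Ch. 2] gives
$$h\in\mathscr H_0,\quad k\in\mathscr H,\quad S(h)\le S(k)\text{ on }\{h>k\}\quad\Longrightarrow\quad h\le k. \tag{3}$$
To see this, apply it on the relatively compact set $\{h>k+\varepsilon\ell\}\subset\Omega$ and let $\varepsilon\to0$.

**(P4)** If $p<n$ and $\mu$ has compact support, then $\mu=S_p(K)$ for some $C$-full set $K$. This is [S1, Theorems 3 and 4] for $p=1,0$ and [YYZ, Theorem 6.2] otherwise.

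**(P5)** In a fixed dimension, $|M||M^\circ|\asymp1$ for origin-symmetric convex bodies $M$, by John's theorem. Also $|P-P|\lesssim|P|$ for all convex bodies $P$, by the Rogers–Shephard inequality. If a probability density on $\mathbb R^m$ is bounded by $A$ and has finite second moments, then
$$\det\operatorname{Cov}\ge(2\pi e)^{-m}A^{-2}. \tag{4}$$
Indeed, its entropy is at least $-\log A$ and at most that of the Gaussian with the same covariance.

Finally,
$$\phi(y)=\frac1{n!}\int_Ce^{-x\cdot y}dx=\frac1n\int_{C\cap S^{n-1}}(\theta\cdot y)^{-n}d\theta .$$
So $\phi$ is smooth, $(-n)$-homogeneous and decreasing for $\preceq$. On $\Omega$ it is bounded below by a positive constant and tends to $\infty$ at $\partial\Omega$. By the reverse Minkowski inequality, $\phi^{-1/n}\in\mathscr H$.

## 3. Comparison and the least solution

**Proof of Theorem C.** Put $h=h_K$ and $k=h_L$. The hypothesis says that $S(h)\le(h/k)^{p-1}S(k)$. For $p\le1$, (3) gives $h\le k$.

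Let $1<p<n$, so that $0<q<1$. Regard $h$ and $k$ as positive concave functions on $\Sigma$. For $0<\gamma<1$,
$$\mathrm{MA}(-k^\gamma/\gamma)\ge k^{(\gamma-1)d}\,\mathrm{MA}(-k).$$
For smooth $k$ this follows from $-D^2(k^\gamma/\gamma)\ge k^{\gamma-1}(-D^2k)$. The general case follows by mollification and vague convergence.

Suppose that $h\le Ak^{1-s}$ on $\Sigma$ for some $A>0$ and $0<s\le1$. Since $p-1=qd$,
$$\mathrm{MA}(-h)\le A^{qd}k^{-sqd}\,\mathrm{MA}(-k)\le\mathrm{MA}\Big(-\frac{A^q}{1-qs}\,k^{1-qs}\Big).$$
By (3), $h\le\frac{A^q}{1-qs}k^{1-qs}$. Start with $s=1$ and $A_0=\sup_\Sigma h$, and iterate. We get $h\le A_jk^{1-q^j}$, where
$$\log A_{j+1}=q\log A_j-\log(1-q^{j+1}).$$
Since $q<1$ and the last term tends to $0$, we have $A_j\to1$. Hence $h\le k$. ∎

Exhaust $\Omega$ by compact sets $\omega_j\subset\operatorname{int}\omega_{j+1}$ with $\mu(\omega_1)>0$. By (P4) there are $C$-full sets $K_j$ with $S_p(K_j)=\mu|_{\omega_j}$. By Theorem C, the functions $h_{K_j}$ increase. Call their limit $h_\mu$.

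**Lemma 1.** *If $h_\mu$ is finite, then $h_\mu\in\mathscr H$ and $S_p(h_\mu)=\mu$. If $k\in\mathscr H$ and $S_p(k)\ge\mu$, then $h_\mu\le k$.*

*Proof.* If $h_\mu$ is finite, the convergence is locally uniform, and the first assertion follows from (P3). The second follows from Theorem C applied to each $K_j$. ∎

When $h_\mu$ is finite, it is the support function of $K_\mu=\bigcap K_j$, which is therefore the largest solution.

## 4. $C$-close sets

Let $d\lambda=\phi(u)\,du$ on $\Omega$. Write $[y,z]=\{w:y\preceq w\preceq z\}$.

**Lemma 2.** *We have $|[0,y]|\asymp1/\phi(y)$. For $r>0$ we have $\lambda(B_r(u))\asymp1$, with constants depending only on $n$ and $r$.*

*Proof.* Let $F=\{x\in C:x\cdot y=1\}$, $\Gamma=\operatorname{conv}(F\cup\{0\})$ and $Q=\operatorname{conv}(F\cup-F)$. Then $|\Gamma|=\phi(y)$ and $\Gamma\subset Q\subset\Gamma-\Gamma$. Also $2[0,y]-y=Q^\circ$. The first claim now follows from (P5).

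The interval $[u,e^ru]$ is a translate of $(e^r-1)[0,u]$, and on it $e^{-nr}\phi(u)\le\phi\le\phi(u)$. So $\int_{[u,e^ru]}\phi\,dy\asymp_r1$. The ray through $v\in\Omega$ meets this interval in a segment of logarithmic length $(r-\delta(u,v))_+$. Polar coordinates therefore give
$$\int_\Omega(r-\delta(u,v))_+\,d\lambda(v)\asymp_r1.$$
Use this with $r$ for the lower bound on $\lambda(B_r(u))$, and with $r+1$ for the upper bound. ∎

Suppose that $u,v\in\Omega$ and $u\preceq sv\preceq e^ru$. For $h\in\mathscr H$, the function $g=h\phi^{1/n}$ is $0$-homogeneous. Monotonicity of $h$ and $\phi$ gives
$$e^{-r}g(u)\le g(v)\le e^rg(u). \tag{5}$$
Applying $\ell$ shows that $s\asymp_{C,r}1$. Hence also
$$\phi(v)\asymp_{C,r}\phi(u),\qquad h(v)\asymp_{C,r}h(u). \tag{6}$$
In particular, (1) is equivalent to $J_p(\mu)<\infty$.

**Lemma 3.** *Let $K$ be a $C$-pseudo-cone, $h=h_K$ and $g=h\phi^{1/n}$. Then*
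$$\int_{B(u)}h\,dS(K)\lesssim g(u)^n\quad\text{for all }u\in\Omega, \tag{7}$$
$$\int_\Omega g^n\,d\lambda\lesssim|C\setminus K|. \tag{8}$$

*Proof.* Let $x\in\tau_K(\{v\})$ with $u\preceq sv\preceq eu$. Then $x\cdot u\le x\cdot sv=h(sv)\le e\,h(u)$. So $\tau_K(B(u))$ lies in the cap $\{x\in C:x\cdot u\le e\,h(u)\}$, whose volume is $e^ng(u)^n$. Now (P2) gives (7).

For (8), consider the probability density $e^{-x\cdot y}/(n!\,\phi(y))$ on $C$. Its mean is $y^*=-\nabla\log\phi(y)\in C$, and its covariance is the Hessian of $\log\phi$ at $y$. Thus $\log\phi$ is strictly convex, and the map $y\mapsto y^*$ is injective. By (4), its Jacobian is $\gtrsim\phi(y)^2$ in absolute value.

Euler's identity gives $y^*\cdot y=n$. So $y^*\in C\setminus K$ whenever $h(y)>n$. Therefore
$$|C\setminus K|\gtrsim\int_{\{h>n\}}\phi^2dy=\int_\Omega\phi(u)^2\int_{n/h(u)}^\infty r^{-n-1}dr\,du=n^{-n-1}\int_\Omega g^n\,d\lambda.\qquad∎$$

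**Proof of Theorem A.** Suppose first that $K$ is $C$-close and $S_p(K)=\mu$. Put
$$V=|C\setminus K|,\qquad \nu=\phi^{-p/n}\mu,\qquad a(u)=\nu(B(u)).$$
Then $J_p(\mu)=\int a^{n/(n-p)}d\lambda$ and $h\,dS(K)=g^p\,d\nu$. By (5) and (7),
$$a\lesssim g^{n-p}. \tag{9}$$
Together with (8), this gives $J_p(\mu)\lesssim V$, and so proves necessity.

For the reverse estimate, (P2), Lemma 2, Fubini's theorem and (5) give
$$nV=\int g^p\,d\nu\lesssim\int g(v)^p\,\lambda(B(v))\,d\nu(v)\lesssim\int g^pa\,d\lambda .$$
If $p\le0$, then (9) gives $g^pa\lesssim a^{n/(n-p)}$, so $V\lesssim J_p(\mu)$. If $0<p<n$, then Hölder's inequality and (8) give $V\lesssim V^{p/n}J_p(\mu)^{1-p/n}$. Since $V<\infty$, again $V\lesssim J_p(\mu)$.

Now suppose only that $J_p(\mu)<\infty$. Applying the last estimate to the sets $K_j$ of Section 3 gives $|C\setminus K_j|\lesssim J_p(\mu)$. By (P2), $h_\mu^n\phi\lesssim J_p(\mu)$, so $h_\mu$ is finite. Lemma 1 gives $S_p(K_\mu)=\mu$. Finally, $|C\setminus K_\mu|=\lim|C\setminus K_j|<\infty$. ∎

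## 5. A lower bound for the Monge–Ampère measure

The following proposition is the main step towards Theorem B. It assumes no regularity of $f$ and no doubling property of $m$.

For a simplex $T\subset\mathbb R^d$ with vertices $x_1,\dots,x_{d+1}$ and centroid $x$, put
$$T'=x+\frac{T-x}{d+2},\qquad \Delta_f(T)=\sum_i\big(f(x_i)-f(x)\big).$$

**Proposition 4.** *Let $f$ be convex on an open convex set $\Sigma\subset\mathbb R^d$. Let $m$ be a locally finite Borel measure on $\Sigma$ such that*
$$|T|\,m(T')\le\Delta_f(T)^d\quad\text{for every simplex }T\subset\Sigma. \tag{10}$$
*Then $m\le c_d\,\mathrm{MA}(f)$.*

*Proof.* All implied constants here depend only on $d$. It suffices to show that $m(A)\lesssim\mathrm{MA}(f)(A)$ for every compact subset $A$ of an open ball $U\Subset\Sigma$.

Extend $f|_U$ to a Lipschitz convex function on $\mathbb R^d$, and add $\eta|x|^2$ with $\eta>0$. This preserves (10) for $T\subset U$. By vague convergence as $\eta\to0$, it is enough to prove the estimate for the new function, which we again call $f$. Its Legendre transform $f^*$ is finite and grows quadratically.

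For $\varepsilon>0$ define convex bodies
$$M(x)=\{z:f(x+z)+f(x-z)-2f(x)\le\varepsilon\},$$
$$P(x)=\{\xi:f^*(\xi)+f(x)-\xi\cdot x\le\varepsilon\}.$$
The body $M(x)$ is symmetric and lies in the ball of radius $r_\varepsilon=\sqrt{\varepsilon/(2\eta)}$. Let $A_\varepsilon$ be the closed $r_\varepsilon$-neighbourhood of $A$. Take $\varepsilon$ so small that $x+M(x)\subset U$ for all $x\in A_\varepsilon$.

For a given $x$, choose $\xi_0\in\partial f(x)$ and put $F(z)=f(x+z)-f(x)-\xi_0\cdot z$. Then $F\ge0$, and $F\le s\varepsilon$ on $sM(x)$ for $0\le s\le1$.

*Step 1: neighbouring bodies are comparable.* If $w,z\in\frac14M(x)$, then $F(w+z)+F(w-z)-2F(w)\le\varepsilon$. Hence $\frac14M(x)\subset M(x+w)$ whenever $w\in\frac14M(x)$. If moreover $w\in\frac1{16}M(x)$, then $-w\in\frac14M(x+w)$, and we may exchange the two points. Thus
$$\tfrac14M(x)\subset M(x+w)\subset4M(x)\qquad\text{for }w\in\tfrac1{16}M(x). \tag{11}$$

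*Step 2: an upper bound for $m(A)$.* Let $x\in A_\varepsilon$. The affine image of a regular simplex inscribed in the John ellipsoid of $M(x)$ gives a simplex $T$ with centroid $x$ and
$$x+d^{-3/2}M(x)\subset T\subset x+M(x).$$
We have $\Delta_f(T)=\sum F(x_i-x)\le(d+1)\varepsilon$. With $\theta=d^{-3/2}/(d+2)$, hypothesis (10) gives
$$m(x+\theta M(x))\lesssim\varepsilon^d/|M(x)|.$$

Now let $x'\in A$. By (11), every $x\in x'+\frac\theta{16}M(x')$ satisfies $x'\in x+\theta M(x)$ and $|M(x)|\le4^d|M(x')|$. Therefore
$$\int_{A_\varepsilon}\frac{\mathbf 1_{x+\theta M(x)}(x')}{|M(x)|}\,dx\ge(\theta/64)^d .$$
Integrating in $x'$ with respect to $m$, we obtain
$$m(A)\lesssim\int_{A_\varepsilon}\frac{\varepsilon^d}{|M(x)|^2}\,dx. \tag{12}$$

*Step 3: duality.* Let $z\in\partial M(x)$ and $\chi(t)=f(x+tz)-f(x)$. Then $\chi(1)+\chi(-1)=\varepsilon$. By convexity, $\chi(t)\ge t\chi(1)$ for $t\notin[0,1]$, and $\chi(t)\ge-t\chi(-1)\ge t\chi(1)-\varepsilon$ for $t\in[0,1]$. So $\chi(t)\ge t\chi(1)-\varepsilon$ for all $t$.

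By the Hahn–Banach theorem, there is $\xi$ with $\xi\cdot z=\chi(1)$ and $f(x+w)\ge f(x)+\xi\cdot w-\varepsilon$ for all $w$. The last condition says that $\xi\in P(x)$. In the same way there is $\xi'\in P(x)$ with $-\xi'\cdot z=\chi(-1)$. Hence $(\xi-\xi')\cdot z=\varepsilon$. Comparing support functions, we get $P(x)-P(x)\supset\varepsilon M(x)^\circ$. By (P5),
$$|P(x)|\gtrsim\varepsilon^d/|M(x)|. \tag{13}$$

*Step 4: smoothing.* Define
$$f_\varepsilon(x)=\varepsilon\log\int_{\mathbb R^d}e^{(\xi\cdot x-f^*(\xi))/\varepsilon}\,d\xi .$$
These functions are smooth and convex. They converge pointwise to $f^{**}=f$ as $\varepsilon\to0$, because $L^{1/\varepsilon}$ norms converge to the supremum norm.

The Hessian of $f_\varepsilon$ at $x$ is $\varepsilon^{-1}$ times the covariance of the probability density proportional to
$$\xi\mapsto\exp\big(-(f^*(\xi)+f(x)-\xi\cdot x)/\varepsilon\big).$$
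This function is at most $1$ everywhere and at least $1/e$ on $P(x)$. So the normalized density is at most $e/|P(x)|$. By (4) and (13),
$$\det D^2f_\varepsilon(x)\gtrsim\varepsilon^{-d}|P(x)|^2\gtrsim\varepsilon^d/|M(x)|^2 .$$
Now (12) gives $m(A)\lesssim\mathrm{MA}(f_\varepsilon)(A_\varepsilon)$. By vague convergence, $m(A)\lesssim\mathrm{MA}(f)(A')$ for every compact neighbourhood $A'$ of $A$. Let $A'$ decrease to $A$. ∎

## 6. Proof of Theorem B

For $h\in\mathscr H$ and a splitting $Y$ of $y$, put
$$\Delta_h(Y)=h(y)-\sum_i h(y_i)\ge0.$$
Consider the following condition on a locally finite measure $\sigma$ on $\Omega$:
$$|\det Y|\int_{\omega(Y)}t_n\,d\sigma\le\Delta_h(Y)^d\quad\text{for every basis }Y\in D^n. \tag{14}$$
The next lemma says that, up to dimensional constants, $S(h)$ is the largest such measure.

**Lemma 5.** *(a) The measure $\sigma=2^{-d}S(h)$ satisfies (14). (b) If $\sigma$ satisfies (14), then $\sigma\le c_nS(h)$.*

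*Proof.* (a) Let $h=h_K$ and put $\xi_i(x)=x\cdot y_i-h(y_i)$. These functions are nonnegative on $K$. Choose $x_0\in K$ with $x_0\cdot y=h(y)$, so that $\sum\xi_i(x_0)=\Delta_h(Y)$.

Let $u\in\omega(Y)$ and $x\in\tau_K(\{u\})$. Then $x\cdot u\le x_0\cdot u$, that is,
$$\sum t_i(u)\xi_i(x)\le\sum t_i(u)\xi_i(x_0).$$
Hence $\sum\xi_i(x)\le2\Delta_h(Y)$. So the map $(\xi_1,\dots,\xi_d)$ sends $\tau_K(\omega(Y))$ into the cube $[0,2\Delta_h(Y)]^d$.

This map is injective on $\tau_K(\omega(Y))$. Indeed, of two distinct points of $K$ with the same image, the one with the larger $\xi_n$ cannot minimize $x\cdot u$ when $t_n(u)>0$. At a point with unit normal $u$, the tangential Jacobian of the map is $|\det(y_1,\dots,y_d,u)|=t_n(u)|\det Y|$. The area formula gives (a).

(b) Use (P3), with $f=-h(\cdot,1)$. For a simplex $T\subset\Sigma$ with vertices $x_1,\dots,x_n$, take $y_i=(x_i,1)$. Then $|\det Y|=d!\,|T|$ and $\Delta_h(Y)=\Delta_f(T)$. Also $t_i=\ell\beta_i$, where the $\beta_i$ are the barycentric coordinates of $T$.

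On $T'$ we have $\frac1{n+1}\le\beta_i\le\frac2{n+1}$, so $T'\subset\omega(Y)$. Thus $m=\ell\sigma/(n+1)$ satisfies (10), and Proposition 4 applies. ∎

We need two further observations. First, the function $X\mapsto s/X+GX^{q-1}$ is decreasing. So if $X$ is the value of a node as in (2), and $H>0$, then
$$H\ge X\iff H\ge s+G(Y)H^q. \tag{15}$$
This also holds when $G(Y)=0$.

Second, if $Y$ is a basis splitting $y$ and $u\in\omega(Y)$, then $\frac12t_n(u)y\preceq u\preceq2t_n(u)y$. Put $b=2^{|p-1|}$. Since $qd=p-1$, every $h\in\mathscr H$ satisfies
$$b^{-1}\big(G(Y)h(y)^q\big)^d\le|\det Y|\int_{\omega(Y)}t_n\,h^{p-1}d\mu\le b\,\big(G(Y)h(y)^q\big)^d. \tag{16}$$

**A solution bounds $W$.** Suppose that $S_p(h)=\mu$. By Lemma 5(a) and (16),
$$\big(G(Y)h(y)^q\big)^d\le2^db\,\Delta_h(Y)^d.$$
Put $H=(2^db)^{1/(n-p)}h$. Then for every splitting $Y$ of every $y$,
$$H(y)\ge\sum H(y_i)+G(Y)H(y)^q .$$
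By (15) and induction from the leaves, the value of a node labelled $y$ is at most $H(y)$. Hence
$$W\le(2^db)^{1/(n-p)}\,h. \tag{17}$$

**$W$ bounds a solution.** Multiplying all labels of a tree by $t>0$ multiplies each $G(Y)$ by $t^{1-q}$ and each value by $t$. So $W$ is $1$-homogeneous.

The value of a node is at least the sum of the values of its children. Splitting $y+z$ into $y$ and $d$ copies of $z/d$ therefore gives $W(y+z)\ge W(y)+W(z)$.

For any $y,z\in D$ we have $y-\varepsilon z\in D$ for small $\varepsilon>0$, and then $W(y)\ge\varepsilon W(z)$. So $W$ is finite everywhere or nowhere, and positive everywhere or nowhere. A basis splitting a point of $\operatorname{supp}\mu$ has $G(Y)>0$. Hence $W$ is positive.

Suppose that $W$ is finite. Then $W\in\mathscr H$. Let $Y$ be a splitting of $y$, and attach arbitrary splitting trees to $y_1,\dots,y_n$. Apply (15) with $H=W(y)$ and take the supremum over the attached trees. This gives
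$$\Delta_W(Y)\ge G(Y)W(y)^q .$$
By (16), the measure $\sigma=b^{-1}W^{p-1}\mu$ satisfies (14) with $h=W$. Lemma 5(b) gives
$$\mu\le c_nb\,S_p(W)=S_p\big((c_nb)^{1/(n-p)}W\big).$$
By Lemma 1, $h_\mu$ is a solution and
$$h_\mu\le(c_nb)^{1/(n-p)}\,W. \tag{18}$$

All three assertions of Theorem B follow from (17), (18), Lemma 1 and (P1). ∎

## 7. Proof of Theorem D

In this section $p=1$, and constants may depend on $C$.

**Part 1.** By (6) and (7), $h_K(u)\mu(B(u))\lesssim h_K(u)^n\phi(u)$. That is, $\alpha\lesssim h_K$. Now use (P1).

**Part 2.** The shell $\Omega_k=\{u\in\Omega:2^k\le\phi(u)\le2^{k+1}\}$ is compact. For each $k$ with $\mu(\Omega_k)>0$, let $h_k$ be the support function of the $C$-full set with surface area measure $\mu|_{\Omega_k}$. We claim that
$$h_k\lesssim\alpha_k\quad\text{on }\Omega. \tag{19}$$
Given this, $H=\sum h_k$ converges uniformly on $\Omega$, so $H\in\mathscr H_0$. Since $S(H)\ge S(h_k)$ for every $k$, we have $S(H)\ge\mu$. Lemma 1 then gives a solution in $\mathscr H_0$.

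To prove (19), fix $k$ and write $h=h_k=h_K$. Let $u_0$ maximize $g=h\phi^{1/n}$ on $\Omega_k$. Comparing $h$ with $g(u_0)\phi^{-1/n}$ by (3), we see that $g\le g(u_0)$ everywhere.

Let $x_0$ be the centroid of $F=\{x\in C:x\cdot u_0=1\}$, and put
$$Z=\tfrac12h(u_0)\big(x_0+\{x\in C:x\cdot u_0<1\}\big).$$
Then $Z\subset(\operatorname{int}C)\setminus K$ and $|Z|=2^{-n}h(u_0)^n\phi(u_0)$.

Let $z\in Z$. The ray through $z$ meets $\partial K$ at a point $sz$ with $s>1$. Let $w\in C^*\setminus\{0\}$ be an inner normal there, scaled so that $\max_{x\in F}x\cdot w=1$. Then $w\in D$. Otherwise $w$ would vanish on a ray of $C$; that ray meets the $C$-full set $K$, contradicting $\min_Kx\cdot w=sz\cdot w>0$.

A nonnegative affine function on the $d$-dimensional convex body $F$ takes at least $1/n$ of its maximum at the centroid. So
$$h(w)\ge z\cdot w\ge h(u_0)/(2n).$$
Since $g(w)\le g(u_0)$, it follows that $\phi(w)\le(2n)^n\phi(u_0)$.

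Let $\kappa=\min_{x\in F}x\cdot w$. Shrink $F$ by the factor $\kappa$ about a minimizing point. On this copy, $x\cdot w\le2\kappa$. Hence
$$(2n)^n\ge\frac{\phi(w)}{\phi(u_0)}=\frac1{\mathcal H^d(F)}\int_F(x\cdot w)^{-n}\,d\mathcal H^d(x)\ge\kappa^{n-1}(2\kappa)^{-n}.$$
Thus $\delta(u_0,w)\le\log(1/\kappa)\le R$, where $R=n\log(4n)$.

We have shown that $Z\subset\{tx:0\le t\le1,\ x\in\tau_K(B_R(u_0))\}$. By (P2) and (6),
$$h(u_0)^n\phi(u_0)\lesssim h(u_0)\,\mu\big(B_R(u_0)\cap\Omega_k\big).$$
By Lemma 2, a maximal subset of $B_R(u_0)\cap\Omega_k$ with mutual distances greater than $1$ has boundedly many points. The unit balls about these points cover $B_R(u_0)\cap\Omega_k$. So $\mu(B_R(u_0)\cap\Omega_k)\lesssim2^k\alpha_k^d$, and hence $h(u_0)\lesssim\alpha_k$.

On $\Omega_k$ we have $h\le2^{1/n}h(u_0)\lesssim\alpha_k\ell$. By (3), the bound $h\lesssim\alpha_k\ell$ holds everywhere. This proves (19).

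**Part 3.** By (6) and Lemma 2, $\alpha_k\lesssim\psi(c2^k)$ for some $c>0$. The shells are empty for very negative $k$. So convergence of the integral gives a $C$-asymptotic solution by Part 2.

For the converse we construct splitting trees. Let $y\in D$ and
$$Q=[0,y]-y/2=\{z:\pm z\preceq y/2\}.$$
Choose $z_1,\dots,z_d\in Q$ maximizing $|\det(z_1,\dots,z_d,y)|$. By maximality, the projection of $Q$ onto $y^\perp$ lies in the projection of $\{\sum s_iz_i:|s_i|\le1\}$. Chords of $Q$ parallel to $y$ have length at most $|y|$. Hence $|Q|\le2^d|\det(z_1,\dots,z_d,y)|$.

Put $z_n=-\sum_{i\le d}z_i$ and $y_i=y/n+z_i/n^2$. This is a splitting $Y$ of $y$, and by Lemma 2
$$y/(2n)\preceq y_i\preceq y,\qquad|\det Y|\gtrsim1/\phi(y). \tag{20}$$

The parallelepiped $\Pi=\{\sum t_iy_i:1\le t_i\le2\}$ lies in $[y,2y]$ and projects radially onto $\omega(Y)$. In polar coordinates,
$$\lambda(\omega(Y))\log2\ge\int_\Pi\phi\gtrsim1.$$
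If $|y|=1$, then $t_n\gtrsim1$ and $\phi\asymp\phi(y)$ on $\omega(Y)$. Also $d\mu=\phi\,\psi(\phi)^d\,d\lambda$. Using (20) and homogeneity, we obtain for all $y\in D$
$$G(Y)\gtrsim|y|\,\psi\big(\Lambda\,\phi(y/|y|)\big),$$
with a constant $\Lambda=\Lambda(C)>1$. By (6) and (20), we may enlarge $\Lambda$ so that $\phi(y_i/|y_i|)\le\Lambda\phi(y/|y|)$ as well.

Start from $u\in\Omega$ and split every node in this way, for $N$ generations. The vectors of generation $j$ sum to $u$, so their lengths sum to at least $1$. Therefore
$$W(u)\gtrsim\sum_{j=0}^{N-1}\psi\big(\Lambda^{j+1}\phi(u)\big).$$
If $\int_1^\infty\psi(t)\,dt/t=\infty$, then $W(u)=\infty$, and Theorem B excludes a solution. ∎

## 8. Proof of Theorem E

Take
$$C=\{(a,b,c):a,b\ge0,\ c^2\le4ab\},\qquad C^*=\{(s,t,w):s,t\ge0,\ w^2\le st\}.$$
For $k\ge2$ put $r_k=10^{-k}$, $\theta_k=k^{-1/4}$, and
$$y_k=(1,r_k^2,\theta_kr_k),\qquad y'_k=(1,r_k^2,0),\qquad m_k=\tfrac1{16}\theta_k^5r_k^{-3}.$$
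Let $u_k,u'_k$ be the corresponding unit vectors, and let $\mu,\mu'$ be the two measures of the theorem. Since $(1-\theta_k)y_k'\preceq y_k\preceq(1+\theta_k)y'_k$, we have $\delta(u_k,u_k')\to0$.

**The measure $\mu$ has a $C$-asymptotic solution.** Let
$$L=\{x\in C:x\cdot y_j\ge\theta_j\text{ for all }j\ge2\}.$$
The constraints with $j\le N$ define a $C$-full set $L_N$, and $L\supset L_N+(\theta_N,0,0)$. Hence $\limsup h_L\le\theta_N$ at $\partial\Omega$ for every $N$. So $L$ is $C$-asymptotic.

Fix $k$ and put $\varepsilon=\theta_k^3/4$. For $\beta\in[\varepsilon,2\varepsilon]$ and $\gamma\in[3\varepsilon,4\varepsilon]$, consider
$$x=\Big(\theta_k+\gamma-\beta,\ \frac\beta{r_k^2},\ -\frac{\gamma}{\theta_kr_k}\Big).$$
It lies in $C$ because $\gamma^2/\theta_k^2\le4\varepsilon\theta_k$. With $\rho=10^{k-j}$,
$$x\cdot y_j=\theta_k+\gamma-\beta+\beta\rho^2-\gamma\rho\,\theta_j/\theta_k .$$

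- For $j=k$ this equals $\theta_k$.
- For $j>k$ it is at least $\theta_k+0.9\gamma-\beta\ge\theta_j$.
- For $j<k$ we have $\theta_j/\theta_k\le2^{(k-j)/4}\le\rho/8$. Hence
$$x\cdot y_j-\theta_k\ge\frac{\varepsilon\rho^2}2\ge\frac{100^{k-j}}{8k}\ge\frac{k-j}k\ge\theta_j-\theta_k .$$

So all these points lie in the face of $L$ with normal $u_k$. Their projection onto the $(b,c)$-plane has area $\varepsilon^2/(\theta_kr_k^3)=m_k$. Hence $S(L)\ge\mu$, and Lemma 1 gives a $C$-asymptotic solution.

**The measure $\mu'$ has no solution.** Suppose that $S(K)=\mu'$. The numbers $H_k=h_K(y_k')$ are positive and nonincreasing. A point $(a,b,c)$ of the face with normal $u_k'$ satisfies $a+br_k^2=H_k$ and $a+br_{k+1}^2\ge H_{k+1}$. Therefore
$$0\le b\le2(H_k-H_{k+1})r_k^{-2},\qquad c^2\le4H_2b .$$
Since $|y_k'|\le2$, the area of this face is at most a constant times $(H_k-H_{k+1})^{3/2}r_k^{-3}$. This area equals $m_k$, so $H_k-H_{k+1}\ge c_0k^{-5/6}$ for some $c_0>0$. This contradicts $\sum_k(H_k-H_{k+1})\le H_2$. ∎
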